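\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{$\Sp(2g,\Z)$-duality twists, strings on mapping tori, and the minimal realization of abelian Chern-Simons theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Ganor, Moore, Sun and Torres-Chicon identified the states of abelian Chern-Simons theories with cyclic tridiagonal coupling matrices with the ground states of a string on a mapping torus with $T^2$ fiber. We extend this equivalence to every abelian Chern-Simons theory with nonsingular coupling matrix, and find for each theory the smallest fiber $T^{2g}$ for which it holds. This $g$ is the least number of 3+1D photons whose duality-twisted circle compactification produces the theory. If the anyon group needs $r\ge3$ generators, then $g=\lceil r/2\rceil$, unless $r$ is even and a discriminant differs from $\pm1$, in which case one more photon is needed. We also determine exactly which theories have $g=1$. All theories with a cyclic anyon group do. For two generators there is an obstruction from quadratic reciprocity, which has no counterpart for $g\ge2$.
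}

\begin{document}
\maketitle

\section{Introduction and summary of results}
\label{sec:intro}

The aim of this paper is to find all the topological theories that arise when free photons are compactified on a circle with a duality twist, and the number of photons that each of them requires. Ganor, Moore, Sun and Torres-Chicon \cite{GMST}, extending the methods of \cite{GHT}, treated one photon with a twist in $\SL(2,\Z)$. They obtained a Chern-Simons theory with a cyclic tridiagonal coupling matrix, and matched its states on $T^2$ with those of a string on a mapping torus. Their equivalence concerns a special family of theories. The anyon group has at most two generators, and they did not determine which such theories belong to the family.

We take $g$ photons. By a \emph{twist} we mean a matrix $W\in\Sp(2g,\Z)$ with $\det(W-1)\neq0$. It can be written as
\begin{equation}\label{eq:word}
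W=M_n\cdots M_1\,,\qquad M_i=\begin{pmatrix}K_i&-1\\1&0\end{pmatrix},\qquad n\ge3,
\end{equation}
with symmetric integer $g\times g$ blocks $K_i$. Two Hilbert spaces are attached to it:
\begin{itemize}
\item[(i)] the states on $T^2$ of the $U(1)^{ng}$ Chern-Simons theory
\begin{equation}\label{eq:CS}
L=\frac1{4\pi}\sum_{i=1}^nA_i^T\wedge K_i\,dA_i-\frac1{2\pi}\sum_{i=1}^nA_i^T\wedge dA_{i+1}\,,\qquad A_{n+1}=A_1\,,
\end{equation}
where each $A_i$ is a column of $g$ gauge fields;
\item[(ii)] the ground states of a string wound once around the mapping torus of $W$, with fiber $T^{2g}$.
\end{itemize}

\begin{theorem}\label{thm:equiv}
For every twist there is an explicit unitary map from (i) to (ii). It sends the Wilson loops on one cycle of $T^2$ to the characters of the torsion homology of the mapping torus, and those on the other cycle to translations of the fiber.
\end{theorem}

Our main results describe the range of this equivalence. A Chern-Simons theory with a nonsingular symmetric integer $s\times s$ coupling matrix $K$ has the anyon group and braiding
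$$
G=\Z^s/K\Z^s\,,\qquad b(x,y)=x^TK^{-1}y\pmod{\Z}\,.
$$
The pair $(G,b)$ is its \emph{linking form}. Every nondegenerate symmetric $\Q/\Z$-valued pairing on a finite abelian group arises in this way \cite{Wall}. Two matrices have isomorphic linking forms if and only if they become congruent over $\Z$ after diagonal entries $\pm1$ are adjoined \cite{KP,Durfee}. So $(G,b)$ determines the theory up to field redefinitions and decoupled $U(1)_{\pm1}$ factors. We say that $W$ \emph{realizes} $(G,b)$ if \eqref{eq:CS} has this linking form.

Let $N=|G|$, and let $r$ be the least number of generators of $G$. If $r\le2g$, write $G\cong\Z_{d_1}\oplus\cdots\oplus\Z_{d_{2g}}$ with $d_i\mid d_{i+1}$, and put $d=d_1$. Thus $d=1$ when $r<2g$. Given generators $y_1,\dots,y_{2g}$ of $G$, a \emph{lift} of $b$ is a rational matrix $B$, not necessarily symmetric, with $B_{ij}\equiv b(y_i,y_j)\pmod\Z$. The \emph{discriminant}
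\begin{equation}\label{eq:disc}
\delta_g(G,b)=N\det B\ \in\ (\Z/d\Z)^\times/\text{squares}
\end{equation}
does not depend on these choices (\S\ref{sec:disc}). We write $\langle a/q\rangle$ for the form on $\Z_q$ with $b(1,1)=a/q$. The discriminant of $\bigoplus_i\langle a_i/d_i\rangle$ is $\prod_ia_i$.

\begin{theorem}\label{thm:main}
Let $g\ge2$ and $\ve=\pm1$. A linking form $(G,b)$ is realized by a twist $W\in\Sp(2g,\Z)$ with $\det(W-1)=\ve N$ if and only if
$$
r\le2g\qquad\text{and}\qquad\delta_g(G,b)=\ve\,.
$$
In that case it is realized by twists with infinitely many different characteristic polynomials, each with $2g$ distinct real roots.
\end{theorem}

For $g=1$, the case of \cite{GMST}, these two conditions are not sufficient. Theorem~\ref{thm:one} in \S\ref{sec:one} gives the exact criterion, which adds a congruence modulo $8$ and a condition on a quadratic residue symbol. Together the two theorems give the least number of photons for every abelian theory:
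\begin{equation}\label{eq:gmin}
g_{\min}(G,b)=\begin{cases}
1& r\le1,\\
1\text{ or }2,\text{ as decided by Theorem~\ref{thm:one}}& r=2,\\
(r+1)/2& r\ge3\text{ odd},\\
r/2& r\ge4\text{ even and }\delta_{r/2}=\pm1,\\
r/2+1& r\ge4\text{ even and }\delta_{r/2}\ne\pm1.
\end{cases}
\end{equation}
The obvious realization of a matrix $K$, by the single factor with $K_1=K+2$, uses at least $r$ photons. The optimal one uses about half as many.

Theorem~\ref{thm:equiv} is a direct extension of \cite{GMST}, and its ingredients are known. Block tridiagonal matrices are related to products such as \eqref{eq:word} in \cite{Molinari,BL}, and the case $g=1$ is developed further in \cite{GST,CGPS}. Evans \cite{Evans} writes down the pairing \eqref{eq:bW} for hyperbolic $W\in\SL(2,\Z)$, up to sign, and enumerates forms coming from words of finitely many traces. (He refers to a companion paper on their arithmetic, which we have not seen.) Schopieray \cite{Schopieray} builds modular data from forms on the fixed-point groups of $\pm W$, and counts them for odd order. Determinant invariants like \eqref{eq:disc} occur in Nikulin's existence theorem for lattices \cite{Nikulin} and in the classification of minimal symplectic Heegaard splittings \cite{BJP}. Pairings on cokernels of random $p$-adic symplectic matrices are studied in \cite{LST}. Realization of linking forms by 3-manifolds is treated in \cite{KK}, and by Seifert manifolds in \cite{Hillman}. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:one} and formula \eqref{eq:gmin} are new.

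In \S\ref{sec:twist} and \S\ref{sec:CS} we set up the field theory, and in \S\ref{sec:strings} the string states. Theorem~\ref{thm:equiv} is proved in \S\ref{sec:duality}. In \S\ref{sec:photons} we derive the discriminant condition, state the criterion for one photon and give examples. We close with a discussion in \S\ref{sec:discussion}. The appendices contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:one}.

\section{The $\Sp(2g,\Z)$-twist}
\label{sec:twist}

The couplings of $U(1)^g$ gauge theory in 3+1D form a symmetric matrix $\tau$ with positive imaginary part. The duality group $\Sp(2g,\Z)$ preserves the Dirac pairing on the charge lattice $\Z^{2g}$,
$$
\omega(x,y)=x^TJy\,,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
It is generated \cite{Klingen} by
$$
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T^K=\begin{pmatrix}1&K\\0&1\end{pmatrix},\qquad K=K^T.
$$
Since $S=T^0S$ and $S^4=1$, every element is a product of three or more factors $T^{K_i}S=M_i$, as in \eqref{eq:word}.

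We make $x_3$ periodic, let $\tau(x_3)$ run from a point to its image under $W$, and close the circle with a duality wall. The wall is built as in \cite{Witten,GMST}, now with $g$ fields at each stage. A factor $T^K$ inserts the term $\frac1{4\pi}A^T\wedge K\,dA$. A factor $S$ couples the fields on its two sides by $-\frac1{2\pi}A^T\wedge dA'$.

The twists in \cite{GMST} are hyperbolic, so that $\tau$ can follow a semicircle of the kind used in supersymmetric Janus configurations \cite{GW}. The last sentence of Theorem~\ref{thm:main} is the analogue for $g\ge2$. A twist with distinct real eigenvalues is conjugate in $\Sp(2g,\R)$ to a direct sum of $g$ hyperbolic $2\times2$ blocks, so $\tau$ can follow a product of $g$ semicircles. We will need only the gauge fields.

\section{The low-energy limit and Chern-Simons theory}
\label{sec:CS}

Below the Kaluza-Klein scale the fields at the two ends of the wall are identified, which leaves \eqref{eq:CS}. This reduction is the same physical argument as in \cite{GMST}. Our theorems are statements about \eqref{eq:CS} itself.

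The coupling matrix $\cK$ of \eqref{eq:CS} is block tridiagonal with corners:
\begin{equation}\label{eq:K}
(\cK u)_i=K_iu_i-u_{i-1}-u_{i+1}\,,\qquad u_i\in\Q^g,\quad i\in\Z/n\Z\,.
\end{equation}
We will see that it is nonsingular. Denote its linking form by $(G_\cK,b_\cK)$.

For $f\in\Z^{ng}$, let $U(f)$ and $V(f)$ be the Wilson loops of charge $f$ on the two basic cycles of $T^2$. They obey
$$
U(f')V(f)=e^{2\pi i\,b_\cK(f',f)}\,V(f)U(f')\,,
$$
and loops on the same cycle commute. The loops with $f\in\cK\Z^{ng}$ are central, and we normalize them to $1$ as in \cite{GMST}. Hilbert space (i) then has an orthonormal basis labeled by $G_\cK$, with
\begin{equation}\label{eq:UV}
U(f')\ket f=e^{2\pi i\,b_\cK(f',f)}\ket f\,,\qquad V(f')\ket f=\ket{f+f'}\,.
\end{equation}

\section{Strings on a mapping torus}
\label{sec:strings}

The mapping torus $\mathbf M_W$ has coordinates $\xi\in\R^{2g}/\Z^{2g}$ and $\eta\in\R$, with $(\xi,\eta+2\pi)\sim(W\xi,\eta)$. Its metric is a constant multiple of $d\eta^2$ plus a flat, $\eta$-dependent metric on the fiber. Following \cite{GMST}, we define Hilbert space (ii) to have one basis state for each shortest loop that winds once around the base.

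\subsection{Fixed points and isometries}

A shortest loop has constant $\xi$, so it sits at a fixed point of $W$. The basis states $\ket v$ are therefore labeled by $v\in(W-1)^{-1}\Z^{2g}/\Z^{2g}$. Multiplication by $W-1$ identifies this group with
$$
G_W=\Z^{2g}/(W-1)\Z^{2g}\,.
$$
Translation of the fiber by a fixed point is an isometry of $\mathbf M_W$. For $x\in G_W$ we obtain the operator
$$
\mathcal Y(x)\ket v=\ket{v+(W-1)^{-1}x}\,.
$$

\subsection{Homology quantum numbers}

We have $H_1(\mathbf M_W,\Z)=\Z\oplus G_W$, where $\Z$ is generated by the loop at $v=0$. To find the class of the loop at $v$, travel along the base at $\xi=tv$ and return inside the fiber from $tWv$ to $tv$. Letting $t$ run from $0$ to $1$ shows that this class has torsion part $(W-1)v$.

For $x\in G_W$, define
$$
\mathcal R(x)\ket v=e^{2\pi i\,\omega(x,v)}\ket v\,.
$$
This is well defined because $\omega((W-1)x',v)=\omega(x',(W^{-1}-1)v)$ is an integer for $x'\in\Z^{2g}$. The operator evaluates the character $e^{2\pi i\,b_W(x,\cdot)}$ on the torsion class of the string, where
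\begin{equation}\label{eq:bW}
b_W(x,y)=x^TB_W\,y\pmod\Z\,,\qquad B_W=J(W-1)^{-1}.
\end{equation}

\section{Duality between the strings and the twisted gauge theory}
\label{sec:duality}

Define $\Phi:\Z^{ng}\to\Z^{2g}$ by
$$
\Phi(f)=\sum_{i=1}^nM_n\cdots M_{i+1}\begin{pmatrix}f_i\\0\end{pmatrix}.
$$

\begin{lemma}\label{lem:phi}
The matrix $\cK$ is nonsingular, and $\Phi$ induces an isomorphism $(G_\cK,b_\cK)\cong(G_W,b_W)$.
\end{lemma}

\begin{proof}
Put $z_i=(u_i,u_{i-1})$. The equation $\cK u=f$ is equivalent to
\begin{equation}\label{eq:rec}
z_{i+1}=M_iz_i-(f_i,0)\,,\qquad z_{n+1}=z_1\,.
\end{equation}
The recursion determines all the $z_i$ from $z_1$, and periodicity becomes $(W-1)z_1=\Phi(f)$. Taking $f=0$ shows that $\cK$ is nonsingular. If $f$ is integral, then $u$ is integral exactly when $z_1$ is. Hence $f\in\cK\Z^{ng}$ if and only if $\Phi(f)\in(W-1)\Z^{2g}$.

If $f$ is supported on the last two nodes, then $\Phi(f)=(f_n+K_nf_{n-1},\,f_{n-1})$. These vectors exhaust $\Z^{2g}$. So $\Phi$ is an isomorphism of groups, and every class in $G_\cK$ has a representative supported on the last two nodes.

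Let $f,f'$ be two such representatives, and let $u=\cK^{-1}f$. From $u_{n-1}=K_nu_n-u_1-f_n$ we get, modulo $\Z$,
$$
b_\cK(f',f)=f'_n\cdot u_n+f'_{n-1}\cdot u_{n-1}\equiv(f'_n+K_nf'_{n-1})\cdot u_n-f'_{n-1}\cdot u_1=\omega(\Phi(f'),z_1)\,.
$$
Since $z_1=(W-1)^{-1}\Phi(f)$, this is $b_W(\Phi(f'),\Phi(f))$.
\end{proof}

In particular, $|\det\cK|=|\det(W-1)|$, and the Smith normal forms of $\cK$ and $W-1$ agree apart from entries $1$. The linking form depends only on $W$, and not on the word chosen for it.

\subsection{Isomorphism of operator algebras}

By Lemma~\ref{lem:phi}, the map $\ket f\mapsto\ket{(W-1)^{-1}\Phi(f)}$ is a bijection of orthonormal bases. Comparing \eqref{eq:UV} with \S\ref{sec:strings}, we see that it sends
$$
U(f)\mapsto\mathcal R(\Phi(f))\,,\qquad V(f)\mapsto\mathcal Y(\Phi(f))\,.
$$
Since $b_W$ is nondegenerate, the $\mathcal R(x)$ run over all characters of $G_W$. This proves Theorem~\ref{thm:equiv}.

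\section{The number of photons}
\label{sec:photons}

\subsection{Twists as lifts of the linking form}

The following description of twists is modeled on the classical formula for the monodromy of a fibered knot in terms of its Seifert matrix. Here it is the inverse of the matrix that is integral.

\begin{lemma}\label{lem:seifert}
(a) The map $W\mapsto B_W$ is a bijection from twists to nonsingular rational matrices $B$ such that $B^T-B=J$ and $B^{-1}$ is integral. Its inverse is $W=B^{-1}B^T$.

(b) Let $B$ be a lift of $(G,b)$ with $B^T-B=J$ and $\det B=\ve/N$. Then $W=B^{-1}B^T$ is a twist that realizes $(G,b)$, and $\det(W-1)=\ve N$.
\end{lemma}

\begin{proof}
(a) From $W^TJ=JW^{-1}$ we get $B_W^T=B_WW=B_W+J$. Conversely, given $B$, the matrix $W=B^{-1}B^T=1+B^{-1}J$ is integral and satisfies $W^TBW=B$. It therefore preserves $J=B^T-B$, and $J(W-1)^{-1}=B$.

(b) Let $\Lambda$ be the kernel of the map $\Z^{2g}\to G$ given by the generators. Then $B\Lambda\subset\Z^{2g}$, and $B\Lambda$ has covolume $N|\det B|=1$. So $B\Lambda=\Z^{2g}$. Hence $B^{-1}$ is integral and $(W-1)\Z^{2g}=B^{-1}\Z^{2g}=\Lambda$. Now apply (a).
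\end{proof}

\subsection{The discriminant}
\label{sec:disc}

Let $B$ be any lift, and let the columns of $H$ be a basis of $\Lambda$ with $\det H=N$. The matrix $BH$ is integral, so $N\det B=\det(BH)$ is an integer. Since $G/dG\cong\Z_d^{2g}$, we have $H\equiv0\pmod d$. Thus $BH$ modulo $d$ is the same for all lifts.

The characters of $G$ are the row vectors in $\Z^{2g}H^{-1}$, taken modulo $\Z^{2g}$. Nondegeneracy of $b$ therefore gives $\Z^{2g}BH+\Z^{2g}H=\Z^{2g}$, so $BH$ is invertible modulo $d$. A change of generators replaces $B$ by $P^TBP$, where $P$ is integral and invertible modulo $d$. This shows that \eqref{eq:disc} is well defined.

For a twist, $G_W$ has $2g$ generators and $B_W$ is a lift with $N\det B_W=\operatorname{sign}\det(W-1)$. So the conditions of Theorem~\ref{thm:main} are necessary for every $g\ge1$. Their sufficiency for $g\ge2$ is proved in Appendix~\ref{app:main}.

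From now on, $\hat\Z_p$ denotes the $p$-adic integers and $G_p$ the $p$-primary part of $G$. The argument above also applies over $\hat\Z_p$, to lifts of $b|_{G_p}$ with entries in $\Q_p$. For a minimal generating set of $G_p$, it shows that
\begin{equation}\label{eq:local}
BH\text{ is invertible over }\hat\Z_p\,,\qquad B^{-1}=H(BH)^{-1}\equiv0\pmod p\,.
\end{equation}

\subsection{One photon}
\label{sec:one}

Let $G\cong\Z_d\oplus\Z_{de}$, so that $N=d^2e$. By Wall's classification \cite{Wall}, every linking form is an orthogonal sum of forms on cyclic groups of prime power order and forms
$$
E_j^k=\frac1{2^k}\begin{pmatrix}2j&1\\1&2j\end{pmatrix}\ \text{ on }\Z_{2^k}^2\,,\qquad j=0,\ k\ge1\quad\text{or}\quad j=1,\ k\ge2\,.
$$
We call $(G,b)$ \emph{even} if $G_2$ carries one of the forms $E_j^k$, and \emph{odd} otherwise. The orders of the values $b(x,x)\in\Q/\Z$ have a least common multiple $h$, which is attained. It equals $de$ in the odd case and $de/2$ in the even case. Choose any $x\in G$ with
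$$
b(x,x)=a/h\,,\qquad\gcd(a,h)=1\,.
$$
For $\ve=\pm1$, put
\begin{equation}\label{eq:Delta}
\Delta=h^2\Big(1-\frac4{\ve N}\Big)=\begin{cases}h^2-4\ve e&\text{(odd case)},\\h^2-\ve e&\text{(even case)}.\end{cases}
\end{equation}
Up to a rational square, $\Delta$ is $t^2-4$ with $t=2-\ve N$. It is therefore not a square unless it is zero. If $\Delta\ne0$, let $D$ be the discriminant of the field $\Q(\sqrt\Delta)$, and let $\chi_D$ be its quadratic character.

\begin{theorem}\label{thm:one}
The form $(G,b)$ is realized by some $W\in\SL(2,\Z)$ with $\tr W=2-\ve N$ if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] $\delta_1(G,b)=\ve$.
\item[(b)] If $G_2$ carries $E_j^k$, then $\ve e\equiv4j-1-2^k\pmod{2^{\min(k+1,3)}}$.
\item[(c)] If $\Delta>0$, $D\mid h$, and $\chi_D(p)=1$ for every prime $p$ that divides $\Delta$ but not $h$, then $\chi_D(a)=1$.
\end{itemize}
Condition (c) can fail only if $|\ve N-4|$ is a nonzero perfect square.
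\end{theorem}

The proof is in Appendix~\ref{app:one}. A twist in $\SL(2,\Z)$ has $\det(W-1)=2-\tr W$. So the theories covered by \cite{GMST} are among those that satisfy (a)--(c) for some sign, and they are all such theories with $|2-\ve N|>2$.

\begin{corollary}\label{cor:cyclic}
Every linking form on a cyclic group is realized by a hyperbolic element of $\SL(2,\Z)$.
\end{corollary}

\begin{proof}
Here $d=1$, so (a) and (b) are empty. If $N\le4$, then $N+4$ is not a square and we take $\ve=-1$. If $N\ge5$, both signs give hyperbolic traces. Condition (c) can fail for both only if $N-4$ and $N+4$ are squares, which means $N=5$. In that case $\ve=-1$ gives $\Delta=45$, $h=D=5$ and $\chi_5(3)=-1$, so (c) holds.
\end{proof}

Formula \eqref{eq:gmin} follows from Corollary~\ref{cor:cyclic} and Theorems~\ref{thm:main} and~\ref{thm:one}, since $\delta_g$ is trivial when $r<2g$.

\subsection{Examples}

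Each of the three conditions is needed.

\paragraph{The discriminant.} The form $\langle1/5\rangle^{2g-1}\oplus\langle2/5\rangle$ has discriminant $2$, while $\pm1$ are squares modulo $5$. It needs $g+1$ photons.

\paragraph{$\Z_q$ gauge theory.} Take $K=\left(\begin{smallmatrix}0&q\\q&0\end{smallmatrix}\right)$ with $q\ge2$. Then $d=q$, $e=1$ and $\delta_1=-1$. Neither $q^2+4$ nor $q^2-4$ is a nonzero square, so (c) always holds. If $q$ is odd or divisible by $8$, the sign $\ve=-1$ satisfies (a) and (b). If $q\equiv4\pmod8$, then (b) requires $\ve\equiv3\pmod8$, which is impossible. If $q\equiv2\pmod4$, then (b) forces $\ve=1$, and (a) requires $-1$ to be a square modulo $q$. So $\Z_q$ gauge theory needs two photons exactly when $q\equiv4\pmod8$, or when $q\equiv2\pmod4$ and $q$ has a prime factor congruent to $3$ modulo $4$.

\paragraph{Reciprocity.} Let $q=16l^2+1$ with $l\ge1$, and consider $E_0^1\oplus\langle a/q\rangle$. This is $\Z_2$ gauge theory together with a cyclic theory, and it has $d=2$ and $e=h=q$. Condition (a) is empty, and (b) forces $\ve=1$. Then $\Delta=16l^2q$, and $D$ is the squarefree part of $q$. Every prime dividing $2l$ splits in $\Q(\sqrt q)$, because $q\equiv1\pmod{16l^2}$. So one photon suffices exactly when the Jacobi symbol $\left(\frac aq\right)$ equals $1$. For instance, $E_0^1\oplus\langle1/17\rangle$ needs one photon and $E_0^1\oplus\langle3/17\rangle$ needs two.

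\section{Discussion}
\label{sec:discussion}

The equivalence of \cite{GMST} extends to every abelian Chern-Simons theory with nonsingular coupling matrix, and \eqref{eq:gmin} gives the smallest mapping torus for each. The difference between one photon and several appears in the last step of Appendix~\ref{app:integers}. There we solve a congruence for a product of two linear forms. For $g\ge2$ the two forms can be made independent, and the congruence always has a solution. For $g=1$ they are proportional, and a quadratic residue symbol decides the matter.

The result also has a meaning for 3-manifolds. Consider an oriented bundle over the circle whose fiber is a closed surface of genus $g$, and whose monodromy acts on homology by $W$. Its first Betti number is $1$ exactly when $W$ is a twist, and its torsion homology is then $G_W$. If $Nx=(W-1)y$, the cylinder swept out by $y$, completed by a chain in one fiber, has boundary $\pm Nx$. Intersecting it with a curve in another fiber shows that the torsion linking form is $\pm b_W$. Every $W$ comes from a mapping class. So for $G\neq0$, formula \eqref{eq:gmin} is the least fiber genus of such a bundle with first Betti number $1$ and linking form $(G,b)$.

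We have identified theories that differ by $U(1)_{\pm1}$ factors, which is natural because the levels in \eqref{eq:CS} may be odd. The finer problem for even levels is not treated here, and neither is the supersymmetric completion of the Janus profile for $g\ge2$. For nonabelian twists we refer to \cite{GK,BJVV,Evans,Schopieray}.

\appendix

\section{A proof of Theorem~\ref{thm:main}}
\label{app:main}

Assume that $g\ge2$, $r\le2g$ and $\delta_g=\ve$. By Lemma~\ref{lem:seifert}, we need a lift $B$ with $B^T-B=J$ and $\det B=\ve/N$. In this appendix the basis is ordered so that $J$ is a direct sum of $2\times2$ blocks. We write $C_m$ for the upper left $m\times m$ block of $B$, and $C=C_{2g-1}$.

\subsection{A solution at each prime}

\begin{lemma}\label{lem:padic}
For each prime $p\mid N$ there are $2g$ generators of $G_p$ and a $p$-adic lift $B_p$ such that $B_p^T-B_p=J$, $N\det B_p=\ve$ and $\det C\ne0$.
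\end{lemma}

\begin{proof}
Let $r_p$ be the least number of generators of $G_p$.

\emph{Case $r_p<2g$.} Take $r_p$ generators followed by zeros. Choose a lift with $B^T-B=J$ whose lower right block, of size $2g-r_p$, is upper triangular with ones on the diagonal. The two off-diagonal blocks are integral. By \eqref{eq:local}, $N\det C_{r_p}$ is a unit and $C_{r_p}^{-1}\equiv0\pmod p$. The Schur complement of $C_{r_p}$ in $C$ is therefore unitriangular modulo $p$, and $N\det C$ is a unit. As a function of the last diagonal entry, $N\det B$ is affine, with unit slope and integral values. It takes the value $\ve$.

\emph{Case $r_p=2g$.} Let $p^k$ be the exact power of $p$ dividing $d$. After multiplying one generator by a unit, we may assume that $N\det B\equiv\ve\pmod{p^k}$ for every lift. The matrix $H$ is divisible by $p^k$ and not by $p^{k+1}$. By \eqref{eq:local}, $B^{-1}=p^k\Gamma$ with $\Gamma$ integral and nonzero modulo $p$. Moreover, $\Gamma$ modulo $p$ is the same for all lifts. Fix $i,j$ such that $\Gamma_{ji}$ is a unit.

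Choose a lift with nonzero diagonal entries for which $\Omega=B^T-B$ is obtained from $J$ by permuting the basis. If $i\neq j$, arrange that $i$ and $j$ lie in different $2\times2$ blocks of $\Omega$. This is possible because $g\ge2$. Adding $z\in\hat\Z_p$ to $B_{ij}$ multiplies $\det B$ by $1+p^k\Gamma_{ji}z$, so a suitable $z$ gives $N\det B=\ve$.

This change does not affect the Pfaffian of $\Omega$. For $i=j$ it does not affect $\Omega$ at all. For $i\ne j$, deleting the rows and columns $i,j$ from $\Omega$ leaves a zero row, so the coefficient of $z$ in the Pfaffian vanishes. A change of basis of determinant $\pm1$ now brings $\Omega$ to $J$.

At most one diagonal entry was altered, so $B+B^T\ne0$, and hence $B^{-1}+B^{-T}\ne0$. There is thus a primitive row vector $\zeta$ with $\zeta B^{-1}\zeta^T\neq0$. The group $\Sp(2g,\hat\Z_p)$ is transitive on primitive row vectors, so we may take $\zeta$ to be the last coordinate. Then $\det C=(B^{-1})_{2g,2g}\det B\ne0$.
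\end{proof}

\subsection{A solution over the integers}
\label{app:integers}

Adding the generators of the groups $G_p$ term by term gives $2g$ generators of $G$. A matrix over $R=\Z[1/N]$ that agrees with $B_p$ modulo $\hat\Z_p$ for all $p\mid N$ is a lift of $b$.

When $\det C\ne0$, the equation $\det B=\ve/N$ determines the last diagonal entry as a continuous function of the other entries. Choose $\nu\ge1$ so large that the following holds for every $p\mid N$: if the other entries agree with those of $B_p$ modulo $p^\nu$, then $\det C\neq0$ and this last entry agrees with that of $B_p$ modulo $\hat\Z_p$.

The ring $R$ is dense in $\prod_{p\mid N}\Q_p$. So there is a matrix over $R$ with $B^T-B=J$ that is congruent to $B_p$ modulo $p^\nu$ for all $p\mid N$. We remain free to add $N^\nu$ times any symmetric integer matrix, and we use this freedom one row and column at a time. Write
\begin{equation}\label{eq:border}
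C_{m+1}=\begin{pmatrix}C_m&c\\(c+w)^T&\beta\end{pmatrix},\qquad
\det C_{m+1}=\beta\det C_m-\rho\,,\qquad\rho=(c+w)^T\adj(C_m)\,c\,,
\end{equation}
where $w$ is fixed by $J$. To control the eigenvalues we also use
$$
C_m(s)=\tfrac12\big[(1+s)C_m+(1-s)C_m^T\big]\,.
$$
Since $C_m(-s)=C_m(s)^T$, we have $\det C_m(s)=P_m(s^2)$ for a polynomial $P_m$ of degree at most $\lfloor m/2\rfloor$. For even $m$, its coefficient of degree $m/2$ is $2^{-m}$.

We choose $C_1,\dots,C_{2g-1}$ in turn so that
\begin{itemize}
\item[(I)] $\det C_m$ is a unit of $R$ times a prime $\ell_m\nmid2N$;
\item[(II)] $P_m$ has $\lfloor m/2\rfloor$ distinct real roots, all greater than $17$.
\end{itemize}
The induction starts with $m=0$, $\det C_0=1$ and $\rho=0$.

\emph{The choice of $c$.} Let $m\ge1$. By (I), $C_m$ has corank one modulo $\ell_m$. So $\adj C_m\equiv uv^T$ with nonzero vectors $u,v$, and
\begin{equation}\label{eq:rho}
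\rho\equiv\big((c+w)\cdot u\big)\,(v\cdot c)\pmod{\ell_m}\,.
\end{equation}
The residue of $c$ modulo $\ell_m$ is at our disposal, and two affine hyperplanes do not cover $\F_{\ell_m}^m$. We choose $c$ so that $\rho\not\equiv0$. In particular, $c\ne0$.

\emph{The choice of $\beta$.} As $\beta$ varies, $\det C_{m+1}$ runs through an arithmetic progression. Because $\ell_m\nmid\rho$, this progression has the form (unit of $R$)$\times(Xz+Y)$, with $X\ne0$ and $Y$ coprime integers and $z\in\Z$. By Dirichlet's theorem, (I) holds for arbitrarily large $\beta$ of either sign, with $\ell_{m+1}$ arbitrarily large.

For (II), note that $P_{m+1}$ is $\beta P_m$ plus a polynomial independent of $\beta$. For large $|\beta|$ it therefore has a real root near each root of $P_m$. If $m$ is even, these are all its roots. If $m$ is odd, there is one more, which must be real. The formula for the sum of the roots shows that it tends to $+\infty$ for one sign of $\beta$, and we take that sign.

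When we choose $C=C_{2g-1}$, we also take $\ell=\ell_{2g-1}$ so large that the column $c\neq0$ just chosen is nonzero modulo $\ell$. There is such a column because $2g-1>1$.

\emph{The last row and column.} Modulo $\ell$, write $\adj C\equiv uv^T$, so that $Cu\equiv0$ and $C^Tv\equiv0$. Suppose that $u$ and $v$ were proportional. Then $(C^T-C)u\equiv0$. The kernel of $C^T-C$ is spanned by the last basis vector, so the last column of $C$ would vanish modulo $\ell$. This was excluded.

The two factors in \eqref{eq:rho} are thus independent affine functions of $c$. We choose the last column $c$ of $B$ so that $\rho\equiv-\ve/N\pmod\ell$. Then
$$
\beta=\frac{\ve/N+\rho}{\det C}
$$
lies in $R$ and gives $\det B=\ve/N$. By the choice of $\nu$, the matrix $B$ is a lift of $b$. Lemma~\ref{lem:seifert} now gives the required twist.

\subsection{The eigenvalues}

In the last step, $c$ may be any point of a coset of the lattice $N^\nu\ell\,\Z^{2g-1}$. Let $17<s_1^2<\dots<s_{g-1}^2$ be the roots of $P_{2g-1}$. Each $s_i$ is a simple zero of $\det C(s)$. Hence $\adj C(s_i)=u_iv_i^T$, where $u_i$ and $v_i$ are nonzero real vectors in the kernels of $C(s_i)$ and $C(-s_i)$.

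A vector in the kernel of $C(s)$ is an eigenvector of $C^{-1}(C^T-C)$ with eigenvalue $2/(s-1)$. So the $2g-2$ vectors $u_i,v_i$ are linearly independent. Expanding as in \eqref{eq:border}, we find
$$
P_{2g}(s_i^2)=-\Big[\big(c+\tfrac{1+s_i}2w\big)\cdot u_i\Big]\Big[v_i\cdot\big(c+\tfrac{1-s_i}2w\big)\Big]\,.
$$
Prescribing the signs of all $2g-2$ brackets defines a translate of a nonempty open cone in $\R^{2g-1}$. It contains points of our coset at which all the brackets are arbitrarily large. We choose $c$ so that $P_{2g}(s_i^2)$ has sign $(-1)^{g-i}$.

The leading coefficient of $P_{2g}$ is $4^{-g}>0$. So $P_{2g}$ has a root between each two consecutive $s_i^2$, and one above $s_{g-1}^2$. These $g-1$ roots exceed $17$. The remaining root $\sigma$ is real, and $P_{2g}(1)=\det B$ gives
$$
1\ge\frac1N=|P_{2g}(1)|>4^{-g}\,16^{g-1}\,|1-\sigma|\ge|1-\sigma|\,.
$$
Hence $0<\sigma<2$, and $\sigma\ne1$. So $\det C_{2g}(s)$ has $2g$ distinct real zeros, none equal to $\pm1$. Each zero $s$ gives the eigenvalue $(s+1)/(s-1)$ of $W=B^{-1}B^T$.

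Finally, $P_{2g}(s_1^2)$ is unbounded as $c$ varies. The characteristic polynomial of $W$ determines $P_{2g}$, so infinitely many characteristic polynomials occur. This completes the proof. \qed

\section{A proof of Theorem~\ref{thm:one}}
\label{app:one}

The argument uses the classical genus theory of binary quadratic forms. A $2\times2$ matrix $B$ with $B^T-B=J$ is determined by the form $y^TBy$, and this form has discriminant $1-4\det B$. So $\det B=\ve/N$ exactly when
$$
F(y)=h\,y^TBy
$$
has the discriminant $\Delta$ of \eqref{eq:Delta}. We also use a standard fact: an integer $a'\ne0$ is represented primitively by some integral form of discriminant $\Delta$ if and only if $\Delta$ is a square modulo $4|a'|$.

\subsection{The conditions are necessary}

Let $B=B_W$. Condition (a) was shown in \S\ref{sec:disc}.

For (b), change basis over $\hat\Z_2$ to the standard generators of $E_j^k$. This multiplies $\det B$ by the square of a unit, which is $1$ modulo $8$. In the new basis
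$$
2^kB=\begin{pmatrix}2j&1\\1&2j\end{pmatrix}+2^kX\,,
$$
with $X$ integral and $X_{12}-X_{21}$ odd. Therefore $4^k\det B\equiv4j-1-2^k\pmod{2^{k+1}}$. On the other hand, $N/4^k$ is $e$ times an odd square and $e$ is odd, so $4^k\det B\equiv\ve e\pmod8$. This gives (b).

For (c), assume its hypotheses. The form $F$ is integral by the definition of $h$, and $F(y)\equiv a\pmod h$ for a nonzero representative $y$ of $x$. Write $y=\kappa y_0$ with $y_0$ primitive, and put $a'=F(y_0)$. Then $a'\ne0$ because $\Delta$ is not a square, and $\kappa$ and $a'$ are prime to $h$.

Let $p$ be a prime dividing $a'$. If $p\mid\Delta$, then $\chi_D(p)=1$ by hypothesis. If $p\nmid\Delta$, then $\chi_D(p)=1$ because $\Delta$ is a square modulo $4p$. Also $\chi_D(-1)=1$, because $D>0$. Since $D\mid h$, we conclude that $\chi_D(a)=\chi_D(\kappa^2a')=1$.

\subsection{The conditions are sufficient}

Assume (a)--(c). We have $\Delta\equiv0$ or $1\pmod4$. In the odd case this is clear from \eqref{eq:Delta}. In the even case it follows from (b), which gives $\ve e\equiv1\pmod4$ when $h$ is odd and $\ve e\equiv3\pmod4$ when $h$ is even.

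\emph{Step 1: there is a nonzero $a'\equiv a\pmod h$ such that $\Delta$ is a square modulo $4|a'|$.} If $\Delta=0$, any such $a'$ will do. Otherwise $\Delta$ is $D$ times the square of an integer, and it is a square modulo $4\ell$ for every large prime $\ell$ with $\chi_D(\ell)=1$. By (c), one of the following cases applies. In each, Dirichlet's theorem supplies a large prime $\ell$ with $\chi_D(\ell)=1$.
\begin{itemize}
\item $D\nmid h$. The character $\chi_D$ is primitive modulo $|D|$, so it takes both signs on the residue class of $a$ modulo $h$. Take $a'=\ell$.
\item $D\mid h$ and $\chi_D(a)=1$. Take $a'=\ell$.
\item $D\mid h$, $\chi_D(a)=-1$ and $D<0$. Take $a'=-\ell$.
\item $D\mid h$, $\chi_D(a)=-1$, and some prime $p\mid\Delta$ with $p\nmid h$ has $\chi_D(p)=-1$. Then $p^2\mid\Delta$, and so $\Delta$ is a square modulo $4p$. Take $a'=p\ell$.
\end{itemize}

\emph{Step 2: the twist.} Choose an integral form $F=a'y_1^2+\beta y_1y_2+\gamma y_2^2$ of discriminant $\Delta$. The corresponding matrix $B$ has $\det B=\ve/N$, and
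$$
B^{-1}=\frac{\ve N}{2h}\begin{pmatrix}2\gamma&h-\beta\\-h-\beta&2a'\end{pmatrix}.
$$
In the odd case, $N/h=d$ and $\beta\equiv h\pmod2$. In the even case, $N/2h=d$ and $\beta\equiv h+1\pmod2$. In both cases $B^{-1}$ is $d$ times an integer matrix, and in the even case that matrix has odd determinant. Lemma~\ref{lem:seifert}(a) gives a twist $W$ with $B_W=B$ and $\det(W-1)=\ve N$. The first basis vector $x'$ satisfies $b_W(x',x')=a/h$.

\emph{Step 3: $W$ realizes $(G,b)$.} We compare the two forms one prime at a time.

First let $p$ be odd, or let $p=2$ in the odd case. Let $p^k$ and $p^l$ be the exact powers of $p$ in $d$ and $de$. The $p$-part of $G_W$ has order $p^{k+l}$. Both of its invariant factors are divisible by $p^k$. It contains the component $x'_p$ of $x'$, whose self-linking has order $p^l$. So the group is $\Z_{p^k}\oplus\Z_{p^l}$, and $x'_p$ generates an orthogonal summand with a cyclic complement of order $p^k$. The same holds for $x_p\in G_p$, which has the same self-linking. Both forms have discriminant $\ve$ modulo $p^k$, one by \S\ref{sec:disc} and the other by (a). So generators of the two complements have the same self-linking up to the square of a unit, and the $p$-parts are isomorphic.

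Now let $p=2$ in the even case. By Step 2, the $2$-part of $G_W$ is $\Z_{2^k}^2$. Since $F$ is integral, no element has self-linking of order $2^k$. So the form is $E_{j'}^k$ for some $j'$. If $k=1$, then $j'=j=0$. If $k\ge2$, both $j$ and $j'$ satisfy the congruence (b) modulo $8$, so $j'=j$.

\subsection{When (c) can fail}

Put $\mu=\ve N$. If (c) fails, then $\mu\ne4$, and the discriminant $D$ of $\Q(\sqrt{\mu(\mu-4)})$ divides $N$. An odd prime dividing $\mu-4$ does not divide $N$. It is therefore unramified, and occurs in $\mu-4$ to an even power.

It remains to consider the power of $2$ in $\mu-4$. It is $1$ if $N$ is odd, and $4$ if $8\mid N$. If $N\equiv4\pmod8$, an odd power of $2$ in $\mu-4$ would give $8\mid D$, which is impossible. If $N\equiv2\pmod4$, then $\mu(\mu-4)/4\equiv3\pmod4$, so $4\mid D$, which is also impossible. Hence $|\mu-4|$ is a square. \qed

\end{document}
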